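\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{conjecture}[prop]{Conjecture}
\newtheorem{problem}[prop]{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathcal{A}}
\newcommand{\gh}{\ensuremath{\mathcal{GH}}}
\newcommand{\thick}[1]{\mathbf{thick}\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}
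\DeclareMathOperator{\wdim}{w.dim}

\begin{document}

\title[Sphere-like ring spectra]{Sphere-like Ring Spectra that Satisfy the Generating Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55P42; Secondary: 55P43, 18G80, 13C11}

\begin{abstract}
We construct commutative ring spectra over which the generating hypothesis holds for nontrivial reasons. They agree with the sphere in any prescribed range of stems and in every periodic localization, and they have the same thick subcategories. In the $p$-complete case their homotopy rings are self-injective, totally non-coherent, and carry a triangulated category of injective modules, a structure sought by Shepperson and Strickland. We also show that, for $n\geq 2$, the $n$-fold generating hypothesis of Hovey, Lockridge and Puninski puts no restriction on weak dimension. Lastly, we prove that Freyd's original conjecture holds if and only if every $p$-primary finite Postnikov system is, up to suspension, a retract of a segment of the Postnikov tower of the sphere.
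\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sixty years ago, Freyd \cite{freyd} proposed that homotopy groups see every map of finite spectra.

\begin{conjecture}[Freyd]\label{freyd}
A map of finite spectra that is zero on all stable homotopy groups is null.
\end{conjecture}

\noindent Its consequences are drastic. After $p$-completion, $\pi_*$ would be full as well as faithful, the homotopy of each finite spectrum would be an injective module over the stable stems, and the stable stems would be {\em totally non-coherent}: no proper nonzero ideal would be finitely presented (\cite{freyd}, \cite{hovey}). It is natural to ask whether any stable homotopy category behaves in this way.

The analogues studied so far do not. Lockridge \cite{lockridge} proved that the conjecture holds in the derived category of a commutative ring only when the ring is von Neumann regular. It then holds {\em trivially}, in the sense that every finite object is a retract of a finite wedge of spheres. He showed that this is also the only way it can hold when the homotopy ring is Noetherian. For stable module categories of nontrivial $p$-groups it holds only for the groups of order $2$ and $3$, again trivially \cite{bccm}. It fails $K(n)$-locally \cite{barthel}. This year it was disproved for $BP_*BP$-comodules by Ma and Xu \cite{ma-xu}, and for $G$-spectra, for every nontrivial finite group $G$, by Ma, Shi, Xu and Zhang \cite{msxz}. Hovey, Lockridge and Puninski \cite{hlp} found a ring over which it holds nontrivially, but their ring is noncommutative and homology is not full. They point to differential graded algebras as the case that should be closer to topology.

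Shepperson and Strickland \cite{ss} approached the question from the side of algebra by constructing large self-injective graded rings. They define a {\em triangulation structure} on such a ring to be a triangulation of a full subcategory of the injective modules that contains the ring and is closed under finite sums, retracts and shifts. Conjecture \ref{freyd} would put one on the $p$-completed stable stems, but the results they obtain for their own rings are negative. These two papers leave the following problem open.

\begin{problem}\label{problem}
Is there a connective commutative ring spectrum over which the generating hypothesis holds nontrivially? Is there a nonnegatively graded commutative ring, finite in each positive degree and not a field, that is self-injective, totally non-coherent, and has a triangulation structure?
\end{problem}

We answer both questions affirmatively. For a commutative ring spectrum $R$, let $\D(R)$ be the homotopy category of $R$-modules. The objects of $\thick{R}$ are called {\em perfect}, and a map that is zero on $\pi_*$ is called a {\em ghost}.

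\begin{defn}
We say that \gh{} {\em holds over $R$} if every ghost between perfect $R$-modules is zero. Let $\Lambda$ be $\Z$ or the $p$-adic integers $\Z_p$. We say that $R$ has {\em finite type} (over $\Lambda$) if it is connective, $\pi_0R$ is a $\Lambda$-algebra, and each $\pi_nR$ is finitely generated over $\Lambda$. A module $M$ is {\em $\pi$-finite} if $\bigoplus_n\pi_nM$ is a finite group.
\end{defn}

Conjecture \ref{freyd} is \gh{} over the sphere $S$. In the next statement, $K(n)$ is Morava $K$-theory and $T(n)$ is the telescope of a $v_n$-self map of a finite complex of type $n$.

\begin{thmA}
Let $E$ be a nonzero commutative ring spectrum of finite type and let $N\geq 0$. There is a commutative ring spectrum $R$ of finite type over which \gh{} holds, with ring maps $E\to R\to E$ composing to the identity, such that:
\begin{enumerate}
\item[(a)] The map $\pi_nE\to\pi_nR$ has finite cokernel. It is an isomorphism for $n\leq N$ and for all $n$ outside a set of density zero. The kernel of $\pi_*R\to\pi_*E$ consists of nilpotent elements.
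\item[(b)] The map $E\to R$ is a rational equivalence, and a $K(n)$- and $T(n)$-equivalence for every prime and every $1\leq n<\infty$.
\item[(c)] Base change induces a bijection between the thick subcategories of $\thick{E}$ and those of $\thick{R}$.
\end{enumerate}
There is also a ring $R'$ with all of these properties, except that \gh{} fails over $R'$.
\end{thmA}

\noindent Taking $E=H\F_p$ gives differential graded examples. Taking $E$ to be the $p$-complete sphere solves Problem \ref{problem}.

\begin{cor}\label{maincor}
For every prime $p$ and every $N\geq 0$ there is a connective commutative ring spectrum $R$ whose homotopy ring agrees with $\pi_*S^\wedge_p$ through degree $N$, is finite in each positive degree, and is self-injective and totally non-coherent. Over $R$, \gh{} holds nontrivially, and $\pi_*$ embeds $\thick{R}$ as a full subcategory of the injective $\pi_*R$-modules. In particular, $\pi_*R$ has a triangulation structure.
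\end{cor}

We do not decide Conjecture \ref{freyd} itself. Theorem A shows that finitely many stems, the periodic localizations, Nishida nilpotence and the thick subcategory theorem \cite{hopkins-smith} are together compatible with either answer. We do identify exactly what the sphere must do for the conjecture to hold: its Postnikov tower must contain every $p$-primary $\pi$-finite spectrum as a retract of a segment (Theorem \ref{sphere}).

The method also applies to ordinary rings. The last question in \cite{hlp} asks for a characterization, expected to involve weak dimension, of the rings over which every composite of $n$ ghosts between perfect complexes vanishes. We show that for $n\geq2$ this condition is met by rings of every weak dimension, and we determine all relations between the two invariants (Theorem \ref{nfold}).

For the ring $R'$ we use Lockridge's Annihilator Criterion \cite[2.7]{lockridge}, which reads a ghost on a cofiber as the absence of a certain element from the ring. He also uses duality and a test module to detect maps \cite[2.3]{lockridge}. (He traces these to Freyd and to Devinatz \cite{devinatz}.) For $R$ we give a necessary and sufficient condition, and satisfy that condition by placing test modules inside the ring. Enlarging a ring step by step to force an injectivity property is an old idea in algebra; see \cite{menal-vamos} and \cite{prz}. The closest precedent is the procedure in \cite{ss} that makes a graded algebra self-injective by changing it only in high degrees. That procedure does not produce a triangulated category.

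Throughout, commutative means $E_\infty$, smash products of modules are taken over the ring at hand, and $DX$ is the dual of a perfect module $X$. A {\em finite cell module} is one built from suspensions of $R$ by finitely many cofiber sequences; every perfect module is a retract of one. We write $\tau_{[a,b]}=\tau_{\leq b}\tau_{\geq a}$ for Postnikov truncation. For an $R$-module $M$, the trivial square-zero extension $R\oplus M$ is an augmented commutative $R$-algebra whose augmentation ideal is $M$, with $R\oplus M$ acting through the augmentation \cite[\S\S 7.3.4, 7.4.1]{lurie}. Elements, ideals and modules of graded rings are homogeneous.

In \S\ref{s-criteria} we recall the Annihilator Criterion and prove the Window Criterion (\ref{window}). Theorem A and its corollary are proved in \S\ref{s-extensions}. In \S\ref{s-variations} we change the supply of test modules, first to finite complexes and then to ordinary modules. The sphere is treated in \S\ref{s-sphere}.

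\section{Test Modules and Criteria}\label{s-criteria}

We begin with a necessary condition for \gh. Let $x\in\pi_nR$ and $y\in\pi_*R$, and form the cofiber sequence
\[
\Sigma^nR\xrightarrow{\ x\ }R\longrightarrow R/x\xrightarrow{\ \delta\ }\Sigma^{n+1}R.
\]
The image of $\pi_*\delta$ is a shift of $\ann(x)$. So $y\delta$ is a ghost exactly when $\ann(x)\subseteq\ann(y)$, while $y\delta=0$ exactly when $y\in(x)$. This gives the following result of \cite[2.7]{lockridge}.

\begin{prop}[Annihilator Criterion]\label{ann}
If \gh{} holds over $R$ and $\ann(x)\subseteq\ann(y)$, then $y\in(x)$.
\end{prop}

\begin{example}\label{fails}
Let $E$ be nonzero of finite type, let $\kappa$ be the quotient of $\pi_0E$ by a maximal ideal, and let $n\geq1$. The field $\kappa$ is finite. Put
\[
R'=E\oplus\Sigma^n(H\kappa\vee H\kappa),
\]
and let $x,y\in\pi_nR'$ generate the two new summands. Both have as annihilator the kernel of $\pi_*R'\to\kappa$, and $y\notin(x)=\kappa x$. Therefore \gh{} fails over $R'$.
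\end{example}

When $y\notin(x)$, the ring may lack an element killed by $x$ but not by $y$. The module $R/x$ always has one, namely its bottom class. If a suspension of $R/x$ were a retract of $R$, then $y\delta$ would no longer be a ghost.

The same reasoning applies to any map $f\colon X\to Y$ of perfect modules. Say that a module $M$ {\em detects} $f$ if $\pi_*(f\wedge M)\neq0$. In that case, so does every suspension of $M$ and every module having $M$ as a retract. Thus \gh{} says that $R$ detects all nonzero maps of perfect modules. Let $\eta\in\pi_0(X\wedge DX)$ correspond to the identity of $X$. Then
\begin{equation}\label{duality}
(f\wedge1)\eta\in\pi_0(Y\wedge DX)\cong[X,Y]
\end{equation}
corresponds to $f$, so $DX$ detects $f$ whenever $f\neq0$. We will replace $DX$ by a $\pi$-finite module, and for this we need some standard finiteness properties.

\begin{prop}\label{finiteness}
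Let $R$ have finite type.
\begin{enumerate}
\item If $M$ is $\pi$-finite with homotopy in degrees $[-c,c]$, there is a finite cell module $P$ with $\pi_iP=0$ for $i<-c$ and $\tau_{\leq c}P\simeq M$.
\item If $M$ and $M'$ are $\pi$-finite, then $[M,M']$ is finite.
\item There are only countably many isomorphism classes of $\pi$-finite modules.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Start with $P=0$. Suppose that the cofiber $C$ of $P\to M$ has no homotopy below degree $n$, where $n\geq-c$. Since $\Lambda$ is Noetherian, $\pi_nC$ is finitely generated, and we can kill it by attaching finitely many $n$-cells to $P$. After the step $n=c+1$, the map $P\to M$ is an isomorphism on $\pi_i$ for $i\leq c$.

(2) Choose $c$ so that both modules have homotopy in $[-c,c]$, and take $P$ as in (1). Then $[M,M']\cong[P,M']$, which is finite by induction on the cells of $P$.

(3) Let $\pi_nM$ be the top nonzero homotopy group of $M$, and let $\kappa$ be a simple $\pi_0R$-submodule of it. There is a cofiber sequence $\Sigma^nH\kappa\to M\to M'$ in which $\pi_*M'$ has smaller order than $\pi_*M$. There are countably many possibilities for $\kappa$ and $n$, and $M$ is determined by these, by $M'$, and by an element of the finite group $[M',\Sigma^{n+1}H\kappa]$. Now induct on the order.
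\end{proof}

\begin{prop}\label{test}
Let $R$ have finite type and let $f\colon X\to Y$ be a nonzero map of perfect modules. There is an indecomposable $\pi$-finite module $M$ with $\pi_0(f\wedge M)\neq0$.
\end{prop}

\begin{proof}
The class (\ref{duality}) is a nonzero element of a finitely generated $\Lambda$-module, so there is a prime power $q$ that does not divide it. Its image in $\pi_0(Y\wedge DX/q)$ is then nonzero. The module $DX/q$ is bounded below and has finite homotopy groups, so $M'=\tau_{\leq m}(DX/q)$ is $\pi$-finite. Since $Y$ is bounded below, the map $\pi_0(Y\wedge DX/q)\to\pi_0(Y\wedge M')$ is an isomorphism for large $m$. For such $m$, the image of $\eta$ in $\pi_0(X\wedge M')$ is not killed by $f\wedge M'$. Finally, $M'$ is a finite wedge of indecomposable modules, and one of these serves as $M$.
\end{proof}

A $\pi$-finite module need not be a retract of $R$ itself to be useful. It suffices that it be a retract of a sufficiently wide segment, or {\em window}, of the Postnikov tower of $R$. Conversely, a module that is missing from all windows produces a ghost, just as a missing element does in Proposition \ref{ann}. The character $\lambda$ in the proof below is chosen as in the construction of almost split triangles \cite{krause}, which were used to produce ghosts in \cite{ccm} and \cite{barthel}.

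\begin{prop}[Window Criterion]\label{window}
Let $R$ have finite type. Then \gh{} holds over $R$ if and only if, for every $c\geq0$, every indecomposable $\pi$-finite module with homotopy in degrees $[-c,c]$ is a retract of $\tau_{[-c,c]}\Sigma^{-n}R$ for some integer $n$.
\end{prop}

\begin{proof}
Write $\tau=\tau_{[-c,c]}$. Assume the condition, let $f\colon X\to Y$ be a nonzero map of perfect modules, and take $M$ from Proposition \ref{test}. Choose $e$ so that $X$ and $Y$ are retracts of finite cell modules with cells in dimensions $[-e,e]$. If $\pi_iW=0$ for $|i|\leq e+1$, then $X\wedge W$ and $Y\wedge W$ have no homotopy in degrees $-1$, $0$, $1$. So for $c\geq e+1$ and any module $Z$, the maps $Z\leftarrow\tau_{\geq-c}Z\to\tau Z$ identify $\pi_0(f\wedge Z)$ with $\pi_0(f\wedge\tau Z)$. Enlarge $c$ so that $M$ has homotopy in $[-c,c]$, and choose $n$ so that $M$ is a retract of $\tau\Sigma^{-n}R$. Then $\pi_nf=\pi_0(f\wedge\Sigma^{-n}R)$ is nonzero.

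For the converse we use Brown--Comenetz duality \cite{bc}. Each module $W$ has a dual module $IW$, with a natural isomorphism
\[
[Z,IW]\cong\Hom(\pi_0(Z\wedge W),\Q/\Z).
\]
In particular $\pi_iIW$ is the character group of $\pi_{-i}W$, and $IIW\simeq W$ when $W$ is $\pi$-finite.

Let $M$ be indecomposable and $\pi$-finite, with homotopy in $[-c,c]$. Apply Proposition \ref{finiteness}(1) to $M$ and to $IM$, obtaining finite cell modules $P$ and $P'$, and set $Q=IP'$. Then $\tau P\simeq M\simeq\tau Q$. Moreover, $P$ has no homotopy below degree $-c$ and $Q$ has none above degree $c$. Hence $[P,Q]\cong[P,\tau Q]\cong[\tau P,\tau Q]$, and the functor $\tau$ gives an isomorphism
\[
\Hom(\pi_0(P\wedge P'),\Q/\Z)\cong[P,Q]\xrightarrow{\ \cong\ }[M,M].
\]
The ring $[M,M]$ is finite. It has no nontrivial idempotents, since idempotents split in $\D(R)$, and so it is local. The displayed isomorphism shows that $\pi_0(P\wedge P')$ is finite and is the character group of $[M,M]$. We may therefore choose a nonzero $\lambda\in\pi_0(P\wedge P')$ that vanishes on the maximal ideal of $[M,M]$.

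The class $\lambda$ corresponds to a nonzero map $\ell\colon DP\to P'$ of perfect modules. Up to sign, $\pi_n\ell$ sends $u\in\pi_nDP=[P,\Sigma^{-n}R]$ to
\[
(u\wedge1)\lambda\in\pi_0(\Sigma^{-n}R\wedge P').
\]
If \gh{} holds, this element is nonzero for some $n$ and $u$. Choose a character that does not vanish on it, and let $v\colon\Sigma^{-n}R\to Q$ be the corresponding map. Then $vu\in[P,Q]$ pairs nontrivially with $\lambda$, so $\tau(vu)$ lies outside the maximal ideal. The composite
\[
M\xrightarrow{\ \tau u\ }\tau\Sigma^{-n}R\xrightarrow{\ \tau v\ }M
\]
is thus an automorphism.
\end{proof}

\begin{remark}
Suppose that $\pi_*R$ is concentrated in degree zero. The case $c=0$ of the criterion makes every simple $\pi_0R$-module projective, so $\pi_0R$ is a finite product of fields. This agrees with \cite[\S5]{lockridge}. A ring with infinitely many nonzero homotopy groups has room for many more modules, and we now make use of that room.
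\end{remark}

\section{Square-Zero Extensions}\label{s-extensions}

Any $R$-module $M$ is a retract of the ring $R\oplus M$. The larger ring has new perfect modules and new maps to be detected, so the step must be repeated. By a {\em tower} on a commutative ring spectrum $E$ we mean a sequence
\[
E=R_0\longrightarrow R_1\longrightarrow R_2\longrightarrow\cdots,\qquad R_{j+1}=R_j\oplus M_j,
\]
where $M_j$ is an $R_j$-module. The augmentations give ring maps $R_j\to R_i$ for $i\leq j$, and these are retractions of the maps in the sequence.

\begin{prop}\label{tower}
Let $R$ be the colimit of a tower on $E$.
\begin{enumerate}
\item For each $i$, we have $R\simeq R_i\vee\bigvee_{j\geq i}M_j$ as $R_i$-modules. The map $\iota\colon E\to R$ has a ring retraction $\epsilon$, and the kernel of $\pi_*\epsilon$ consists of nilpotent elements.
\item Every map of finite cell $R$-modules is isomorphic to the base change of a map of finite cell $R_i$-modules, for some $i$.
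\item Base change along $\iota$ induces a bijection between the thick subcategories of $\thick{E}$ and those of $\thick{R}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Filtered colimits of ring spectra are computed on underlying modules, and each map in the tower is the inclusion of a wedge summand. The retractions $R_j\to E$ are compatible and define $\epsilon$. Each $\pi_*R_{j+1}\to\pi_*R_j$ has square-zero kernel, so the kernel of $\pi_*R_j\to\pi_*E$ is nilpotent.

(2) For finite cell $R_i$-modules $X$ and $Y$, the group of $R$-module maps from $R\wedge X$ to $R\wedge Y$ is
\[
\pi_0(R\wedge DX\wedge Y)=\colim_j\pi_0(R_j\wedge DX\wedge Y),
\]
with all smash products over $R_i$. So a map between modules that come from a finite stage itself comes from a finite stage. By induction on cells, every finite cell $R$-module comes from a finite stage.

(3) Write $\iota^*$ and $\epsilon^*$ for the base change functors. Since $\epsilon^*\iota^*$ is the identity, it suffices to show that a perfect $R$-module $X$ generates the same thick subcategory as $\iota^*\epsilon^*X$. If $X$ is the image of an idempotent $e$ on a finite cell module, then $X\vee\Sigma X$ is the cofiber of $1-e$. We may therefore assume that $X$ is a finite cell module, and so is the base change of a finite cell $R_i$-module $X_0$. Let $X_1$ be the base change of $X_0$ along $R_i\to E\to R_i$. The modules $X_0$ and $X_1$ become isomorphic over $E$.

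Base change along an augmentation $A\oplus M\to A$ kills no nonzero module. Indeed, if $Z\wedge A=0$, then $Z\wedge M\simeq(Z\wedge A)\wedge_AM=0$, and hence $Z=0$. The same is then true of $R_i\to E$. It follows that an $R_i$-module $Z$ satisfies $DX_0\wedge Z=0$ if and only if $DX_1\wedge Z=0$. In other words, $X_0$ and $X_1$ have the same right orthogonal, so they generate the same localizing subcategory. The compact objects of a localizing subcategory generated by compact objects form the thick subcategory on those objects \cite[Lemma 2.2]{neeman}. Thus $\thick{X_0}=\thick{X_1}$, and base change to $R$ finishes the proof.
\end{proof}

We now choose a tower in which every $\pi$-finite module over every stage is eventually used.

\begin{proof}[Proof of Theorem A]
Fix a surjection $j\mapsto(i(j),k(j))$ from $\mathbb{N}$ to $\mathbb{N}\times\mathbb{N}$ with $i(j)\leq j$. Put $R_0=E$. As soon as a ring $R_i$ of finite type has been constructed, use Proposition \ref{finiteness}(3) to choose a sequence $V_{i,0},V_{i,1},\dots$ of nonzero $\pi$-finite $R_i$-modules that represents every nonzero isomorphism class.

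At step $j$, regard $V_{i(j),k(j)}$ as an $R_j$-module through the retraction $R_j\to R_{i(j)}$, and let $l_j$ be the number of its nonzero homotopy groups. Let $M_j$ be a suspension of it whose lowest nonzero homotopy group lies in a degree $b_j$ with
\[
b_j>N,\qquad b_j>b_{j-1}\ \text{ (if $j>0$)},\qquad b_j\geq2^j(l_0+\dots+l_j).
\]
Then $R_{j+1}=R_j\oplus M_j$ again has finite type. Let $R$ be the colimit of this tower.

To verify \gh{}, let $f$ be a nonzero map of perfect $R$-modules. After extending $f$ by zero on complementary summands, we may assume that its source and target are finite cell modules. By Proposition \ref{tower}(2), $f\cong f_0\wedge_{R_i}R$ for a map $f_0$ of finite cell $R_i$-modules, which must be nonzero. By Proposition \ref{test}, some $V_{i,k}$ detects $f_0$. Choose $j$ with $(i(j),k(j))=(i,k)$. As an $R_i$-module, $M_j$ is a suspension of $V_{i,k}$, and it is a retract of $R$ by Proposition \ref{tower}(1). So $R$ detects $f_0$, which says precisely that $\pi_*f\neq0$.

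Next, $R\simeq E\vee W$, where $W=\bigvee_jM_j$. Since $b_j\to\infty$, the groups $\pi_nW$ are finite, and they vanish for $n\leq N$. In particular $R$ has finite type. If $b_j\leq x<b_{j+1}$, the number of $n\leq x$ with $\pi_nW\neq0$ is at most $l_0+\dots+l_j\leq x/2^j$. Together with Proposition \ref{tower}(1), this proves (a). Each $M_j$ is built from finitely many suspensions of Eilenberg--Mac Lane spectra of finite prime fields. These are acyclic for $H\Q$, $K(n)$ and $T(n)$, so $W$ is as well, which proves (b). Part (c) is Proposition \ref{tower}(3).

For $R'$, take the ring of Example \ref{fails} with $n>N$. It is the colimit of a tower with a single nonzero module, which is $\pi$-finite, so (a), (b) and (c) hold for the same reasons.
\end{proof}

It remains to draw the algebraic conclusions. The next two propositions are due, for the sphere, to Freyd \cite{freyd} and Hovey \cite{hovey}; see also \cite[2.2, 5.1]{lockridge}. We give proofs in the generality that we need.

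\begin{prop}\label{strong}
Let $R$ have finite type over $\Z_p$ and suppose that \gh{} holds over $R$. Then $\pi_*$ is full on $\thick{R}$, and $\pi_*Y$ is an injective $\pi_*R$-module for every perfect $Y$.
\end{prop}

\begin{proof}
Let $X$ and $Y$ be perfect, let $K\subseteq\pi_*X$ be a submodule, and let $\phi\colon K\to\pi_*Y$ be a homomorphism. We show that $\phi$ is the restriction of $\pi_*g$ for some $g\colon X\to Y$. Taking $K=\pi_*X$ then gives fullness, and taking $X$ to be a suspension of $R$ gives injectivity by Baer's criterion.

The module $K$ is countably generated. Choose a countable wedge $P$ of suspensions of $R$ and a map $u\colon P\to X$ with $\im\pi_*u=K$. Let $h\colon P\to Y$ realize $\phi\circ\pi_*u$, and let $F$ be the fiber of $u$. The image of $\pi_*F$ in $\pi_*P$ is $\ker\pi_*u$, so the composite $F\to P\to Y$ is a ghost.

Now $F$ is the homotopy colimit of the fibers $F_r$ of the restrictions of $u$ to the first $r$ summands. Each $F_r$ is perfect, so the ghost $F_r\to Y$ is zero by \gh. The groups $[\Sigma F_r,Y]$ form a tower of finitely generated $\Z_p$-modules, and its $\lim^1$ vanishes by compactness. By the Milnor sequence, $F\to Y$ is zero. Hence $h=gu$ for some $g$, and this $g$ has the required property.
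\end{proof}

\begin{prop}\label{incoherent}
Let $R$ be connective with $\pi_0R$ local. If $x\in\pi_*R$ is a nonzero nonunit, then $R/x$ is not a retract of a finite wedge of suspensions of $R$. If \gh{} holds over $R$, then $\pi_*R$ is totally non-coherent.
\end{prop}

\begin{proof}
Let $P$ be a finite wedge of suspensions of $R$, let $u\colon P\to R$ have nonunit components, and let $C$ be its cofiber. Suppose that $C$ is a retract of a finite wedge of suspensions of $R$. We claim that $u=0$.

Let $\kappa$ be the residue field of $\pi_0R$. Then $u\wedge H\kappa=0$, so $R\to C$ is nonzero after smashing with $H\kappa$. By the assumption on $C$, the same is true of some composite $R\to C\to\Sigma^dR$. This forces $d=0$ and makes the composite a unit. So $R\to C$ is split monic and $u=0$. The first assertion follows.

Now assume \gh, and suppose that the proper ideal $J=\im\pi_*u$ is finitely presented. Then $\pi_*C$ is finitely generated, being an extension of a shift of $\ker\pi_*u$ by $\pi_*R/J$. Choose a map from a finite wedge of suspensions of $R$ to $C$ that is onto on homotopy. The map from $C$ to its cofiber is a ghost between perfect modules, hence zero. So $C$ is a retract of that wedge, and the claim gives $J=0$.
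\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Apply Theorem A to $E=S^\wedge_p$ with $\Lambda=\Z_p$. Then $\pi_0R=\Z_p$ is local, and Proposition \ref{incoherent} with $x=p$ shows that \gh{} holds nontrivially. The remaining assertions about $\pi_*R$ and $\pi_*$ follow from Theorem A(a) and Propositions \ref{strong} and \ref{incoherent}. The essential image of $\thick{R}$ under $\pi_*$ contains $\pi_*R$ and is closed under finite sums and shifts. It is closed under retracts because $\pi_*$ is fully faithful and idempotents split in $\thick{R}$. Transporting the triangulation gives a triangulation structure.
\end{proof}

\section{Variations}\label{s-variations}

The proof of \gh{} in Theorem A used only that each nonzero map over a finite stage is detected by some $M_j$. Other test modules lead to other examples. For instance, let $E$ be any commutative ring spectrum, and let $M_j$ be the wedge of one representative of each perfect $R_j$-module. By (\ref{duality}), $M_j$ detects every nonzero map of perfect $R_j$-modules. Combined with Proposition \ref{tower}, this gives the following.

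\begin{prop}
Every commutative ring spectrum is a retract of one that has the same thick subcategories and over which \gh{} holds.
\end{prop}

The rings of Theorem A have summands that are invisible to chromatic localization, which the sphere does not. We can avoid such summands by weakening (b).

\begin{thm}
For every $N\geq0$ there is a commutative ring spectrum $R$ over which \gh{} holds, with the same thick subcategories as $S$, whose underlying spectrum is $S\vee\bigvee_{j\geq0}M_j$. Here $M_j$ is an $(N+j)$-connected finite torsion spectrum that is $K(n)$-acyclic at every prime for $n\leq N+j$. At each prime $p$, the map $R_{(p)}\to\holim_nL_nR$ is an equivalence.
\end{thm}

\begin{proof}
Let $A$ be a connective commutative ring spectrum that is finite as a spectrum, and let $f\colon X\to Y$ be a nonzero map of finite cell $A$-modules. As in Proposition \ref{test}, the class (\ref{duality}) stays nonzero in $\pi_0(Y\wedge DX\wedge_SF_1)$, where $F_1=S/q$ for some prime power $q$.

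Suppose that it stays nonzero with $F_1$ replaced by a finite complex $F_h$ of type $h$. By the periodicity theorem \cite{hopkins-smith}, $F_h$ has a $v_h$-self map $\Sigma^dF_h\to F_h$, whose cofiber $F_{h+1}$ has type $h+1$. After passing to an iterate, $d$ is so large that $\pi_0(Y\wedge DX\wedge_S\Sigma^dF_h)=0$. The class then stays nonzero for $F_{h+1}$. So for every $h$, the map $f$ is detected by a module $DX\wedge_SF_h$. This is a finite torsion spectrum, and it is $K(n)$-acyclic for $n<h$.

There are only countably many maps of finite cell $A$-modules, up to isomorphism. Repeat the construction of Theorem A with $E=S$, listing the nonzero maps of finite cell $R_i$-modules in place of the modules $V_{i,k}$. At step $j$, take $M_j$ to be an $(N+j)$-connected suspension of a module $DX\wedge_SF_h$, with $h>N+j$, that detects the map indexed by $(i(j),k(j))$. Every $R_j$ is a finite spectrum, and \gh{} holds over the colimit as before. The thick subcategories are given by Proposition \ref{tower}(3).

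Since the connectivity of $M_j$ tends to infinity, the wedge decomposition of $R_{(p)}$ is also a product decomposition. The functor $L_n$ kills the wedge of all but finitely many $M_j$, so it preserves this product. The last assertion now follows from the chromatic convergence theorem, which states that $F_{(p)}\simeq\holim_nL_nF$ for finite $F$ \cite[7.5.7]{ravenel}.
\end{proof}

We turn next to an ordinary ring $A$, not necessarily commutative, and to perfect complexes of right $A$-modules. Let $\gamma(A)\in\{0,1,\dots,\infty\}$ be the supremum of the $n$ for which some composite of $n$ ghosts between perfect complexes is nonzero. The {\em $n$-fold generating hypothesis} of \cite{hlp} is the inequality $\gamma(A)<n$. Two relations with the weak global dimension are known. One has $\gamma(A)\leq\wdim A$ by \cite{hl}, and $\gamma(A)=0$ implies $\wdim A\leq1$ by \cite{hlp}.

Only modules, and not complexes, can be placed inside an ordinary ring. This costs one ghost, by an argument that goes back to Kelly \cite{kelly}.

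\begin{prop}\label{two}
Let $f\colon X\to Y$ and $g\colon Y\to Z$ be maps of perfect complexes. If $H_*(f\otimes_AM)$ and $H_*(g\otimes_AM)$ are zero for every finitely presented left module $M$, then $gf=0$.
\end{prop}

\begin{proof}
Take $X$, $Y$ and $Z$ to be bounded complexes of finitely generated projectives. By passing to filtered colimits and sums, the hypothesis extends to all complexes $M$ with zero differential. Let $C=\Hom_A(X,A)$, let $C'$ be its subcomplex of cycles, and let $C''=C/C'$. Both $C'$ and $C''$ have zero differential.

Let $\eta\in H_0(X\otimes_AC)$ correspond to the identity of $X$. The image of $(f\otimes1)\eta$ in $H_0(Y\otimes_AC'')$ is zero by the hypothesis on $f$. So $(f\otimes1)\eta$ comes from $H_0(Y\otimes_AC')$, and it is killed by $g\otimes1$ by the hypothesis on $g$. But $(gf\otimes1)\eta$ corresponds to $gf$.
\end{proof}

\begin{prop}\label{ringtower}
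Let $B$ be the colimit of ring maps $A_0\to A_1\to\cdots$. Suppose that each $A_j\to A_{j+1}$ is a split monomorphism of left $A_j$-modules, and that every finitely presented left $A_j$-module is a summand of a direct sum of copies of $A_{j+1}$. Then $\gamma(B)\leq1$.
\end{prop}

\begin{proof}
Two composable ghosts of perfect $B$-complexes are specified by finitely many matrices and equations. They are therefore the base changes of composable maps $f$ and $g$ of perfect $A_j$-complexes, for some $j$. The splittings combine to make $A_{j+1}$ a summand of the left $A_j$-module $B$. Since $f\otimes B$ and $g\otimes B$ are zero on homology, the hypothesis of Proposition \ref{two} holds. Hence $gf=0$.
\end{proof}

\begin{thm}\label{nfold}
\leavevmode
\begin{enumerate}
\item Every commutative ring $A$ is a retract of a commutative ring $B$ with $\gamma(B)\leq1$. One has $\wdim B\geq\wdim A$.
\item Let $g,w\in\{0,1,\dots,\infty\}$. There is a ring $B$ with $\gamma(B)=g$ and $\wdim B=w$ if and only if either $1\leq g\leq w$, or $g=0$ and $w\leq1$.
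\end{enumerate}
\end{thm}

\begin{proof}
(1) Put $A_0=A$, and let $A_{j+1}$ be the trivial square-zero extension of $A_j$ by the sum of one copy of each finitely presented $A_j$-module. The colimit $B$ retracts onto $A$, and Proposition \ref{ringtower} applies. For $A$-modules $M$ and $M'$, regarded as $B$-modules by the retraction, $\Tor^A_*(M,M')$ is a retract of $\Tor^B_*(M,M')$. This gives the inequality.

(2) The conditions are necessary by the two results quoted above. Fields realize $(g,w)=(0,0)$, and the non-regular ring of \cite{hlp} realizes $(0,1)$. For the remaining cases, we first construct, for each $w\geq1$, a ring $B$ with $\gamma(B)\leq1$ and $\wdim B=w$. We use the matrix construction of Prest, Rothmaler and Ziegler \cite{prz}, which \cite{hlp} applies in the hereditary case.

Let $k$ be a field, and let $C$ be a finite-dimensional $k$-algebra of global dimension $w$ with finitely many indecomposable finite-dimensional modules. For finite $w$, one can take the path algebra of the linear quiver with $w+1$ vertices, modulo paths of length two. For $w=\infty$, one can take $k[x]/(x^2)$. Let $\rho\colon C\to M_d(k)$ be the sum of the indecomposable left modules, and define
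\[
\theta\colon C\longrightarrow C'=M_{d+1}(C),\qquad
\theta(a)=\begin{pmatrix}a&0\\0&\rho(a)\end{pmatrix}.
\]
The upper left entry is a left $C$-linear retraction of $\theta$. The last $d$ rows of $C'$ form a summand of $C'$ that is a nonzero sum of copies of $\rho$. So every finitely presented left $C$-module is a summand of a sum of copies of $C'$. The algebra $C'$ is Morita equivalent to $C$, and the step can be iterated. By Proposition \ref{ringtower}, the colimit $B$ has $\gamma(B)\leq1$. Since $\Tor$ commutes with filtered colimits of rings and modules, $\wdim B\leq w$.

For the opposite inequality, let $L$ be a right $C$-module and $M$ a left $C$-module. Let $L'$ and $M'$ be the $C'$-modules of rows and columns of length $d+1$ with entries in $L$ and $M$. The inclusions $L\to L'$ and $M\to M'$ of the first coordinates are $\theta$-linear. If $P$ is a projective resolution of $L$, then $P'$ is a projective resolution of $L'$, and the induced map $P\otimes_CM\to P'\otimes_{C'}M'$ is the Morita isomorphism. Iterating and passing to the colimit gives $B$-modules whose $\Tor$ groups are $\Tor^C_*(L,M)$. Hence $\wdim B=w$.

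Finally, let $1\leq g\leq w$, and let $T$ be the polynomial ring over $k$ in $g$ variables (countably many if $g=\infty$). For finite $g$, the module $k$ is perfect, and $\Ext^*_T(k,k)$ is an exterior algebra on $g$ classes of degree one. Each of these classes is a ghost, so $\gamma(T)=\wdim T=g$. The case $g=\infty$ follows by faithfully flat base change. Both invariants of a product of two rings are the maxima over the factors, so $B\times T$ realizes $(g,w)$.
\end{proof}

\begin{remark}
Lockridge's Nilpotence Criterion \cite[2.5]{lockridge} says that a commutative ring with $\gamma=0$ is reduced. By Theorem \ref{nfold}(1), it has no analogue for composites of two or more ghosts.
\end{remark}

\section{The Postnikov Tower of the Sphere}\label{s-sphere}

For $R=S$, the Window Criterion can be stated without reference to indecomposable modules or to the width of the window. The reason is that a $\pi$-finite spectrum has many possible $k$-invariants. Call a $\pi$-finite spectrum {\em $p$-primary} if its homotopy groups are $p$-groups.

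\begin{prop}\label{growth}
If $M$ is a nonzero $p$-primary $\pi$-finite spectrum, then $\dim H^d(M;\F_p)$ is finite and tends to infinity with $d$.
\end{prop}

\begin{proof}
The Steenrod algebra $\St$ is the union of its finite subalgebras $\St(n)$ and is free over each of them. Consequently the finitely presented $\St$-modules are closed under kernels, cokernels and extensions, and each has the form $\St\otimes_{\St(n)}V$ with $V$ finite \cite[Chapters 13 and 15]{margolis}. The spectrum $M$ is built from finitely many suspensions of $H\F_p$, so $H^*(M;\F_p)$ has this form. The Hurewicz theorem gives $V\neq0$. By freeness, it suffices to show that the dimension of $\St\otimes_{\St(n)}\F_p$ in degree $d$ tends to infinity.

For $p=2$, the dual of this module is a polynomial algebra with generators in degrees $2^m-1$ for all large $m$. Two consecutive such degrees are coprime, which proves the claim. For odd $p$, the dual is a tensor product of a polynomial and an exterior algebra. For all large $m$ it has a polynomial generator in degree $2(p^m-1)$ and an exterior generator in degree $2p^m-1$. Two consecutive polynomial degrees have greatest common divisor $2(p-1)$, and products of the exterior generators occur in every residue class modulo $2(p-1)$. The claim follows again.
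\end{proof}

\begin{prop}\label{glue}
Let $M$ be a nonzero $p$-primary $\pi$-finite spectrum with no homotopy above degree $c$. There is an indecomposable $\pi$-finite spectrum $M'$ with $\tau_{\leq c}M'\simeq M$.
\end{prop}

\begin{proof}
Let $K$ be the number of idempotents $e\neq0,1$ in the finite ring $[M,M]$. We may assume that $K>0$. For each such $e$, the subspace $\im e^*$ of $H^d(M;\F_p)$ has a complement that is the cohomology of a nonzero summand of $M$. By Proposition \ref{growth}, we can choose $d\geq c+2$ so that each of these $K$ subspaces has index greater than $K$. They then fail to cover $H^d(M;\F_p)$. Choose a class $u$ in none of them; in particular $u\neq0$.

Let $M'$ be the fiber of $u\colon M\to\Sigma^dH\F_p$. Then $\tau_{\leq c}M'\simeq M$, and the only homotopy group of $M'$ above degree $c$ is $\pi_{d-1}M'=\F_p$. Suppose that $M'\simeq U\vee V$. One summand, say $V$, has no homotopy above degree $c$, so $M\simeq\tau_{\leq c}U\vee V$. The inclusion of $V$ in $M$ factors through $M'$, so $u$ vanishes on $V$. Hence $u\in\im e^*$, where $e$ is the projection of $M$ onto $\tau_{\leq c}U$. The choice of $u$ forces $e=1$, and so $V=0$.
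\end{proof}

\begin{thm}\label{sphere}
Conjecture \ref{freyd} holds if and only if, for every prime $p$, every $p$-primary $\pi$-finite spectrum has a suspension that is a retract of $\tau_{[a,b]}S$ for some $a\leq b$.
\end{thm}

\begin{proof}
Assume the conjecture, and let $M\neq0$ be $p$-primary and $\pi$-finite, with homotopy in $[-c,c]$. Take $M'$ from Proposition \ref{glue}, and choose $c'\geq c$ so that $M'$ has homotopy in $[-c',c']$. By the Window Criterion, $M'$ is a retract of $\tau_{[-c',c']}\Sigma^{-n}S$ for some $n$. Applying $\tau_{[-c,c]}$ shows that $\Sigma^nM$ is a retract of $\tau_{[n-c,n+c]}S$.

Conversely, let $M$ be indecomposable and $\pi$-finite, with homotopy in $[-c,c]$. It is $p$-primary for some $p$. By hypothesis, there are $n$, $a$ and $b$ such that
\[
\Sigma^n(M\vee\Sigma^{-c}H\F_p\vee\Sigma^cH\F_p)
\]
is a retract of $\tau_{[a,b]}S$. The two extra summands force $[n-c,n+c]\subseteq[a,b]$. Truncating, we find that $M$ is a retract of $\tau_{[-c,c]}\Sigma^{-n}S$. The Window Criterion now gives Conjecture \ref{freyd}.
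\end{proof}

\end{document}
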